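\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{definition}{Definition}
\newenvironment{proofof}[1]
 {\par\medskip\noindent{\bf Proof of #1.} }{\hfill$\square$\par\medskip}

\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbf C}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\strings}{\{0,1\}^\ast}
\newcommand{\bvec}{{\vec\beta}}

\begin{document}

\begin{center}
{\bf\LARGE A Short Proof of the\\[4pt] Resource-Bounded Zero-One Law}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A short proof is given of Lutz's resource-bounded Kolmogorov zero-one
law: under any $\Delta$-computable coin-toss probability measure, a
tail set that is measurable in the complexity class $R(\Delta)$ has
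measure $0$ or $1$ there. The proof starts from the definitions and
applies to arbitrary biases in $[0,1]$. It consists of an extremal
choice of two strings and a single diagonalization, and it constructs
no new martingale.

The same diagonalization is then used to give a brief proof of the
stronger law associated with Dai, in which measurability is not
assumed.
\end{abstract}

\section{Introduction}

Resource-bounded measure \cite{Lutz92} uses efficiently computable
martingales to compare the sizes of subsets of a complexity class. In
\cite{Lutz98}, Lutz extended it to a full theory of measurability and
proved that Kolmogorov's zero-one law \cite{Kolm33} survives inside
classes such as E, ESPACE, and REC. His theorem
\cite[Theorem~5.7]{Lutz98} says that, for a feasible coin-toss measure,
a measurable set that is closed under finite variations has measure $0$
or $1$ in the class. The classical law does not imply this, because
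these classes are countable.

Lutz's proof shows that the martingale outer measure $\alpha$ of a tail
set satisfies $\alpha\le\alpha^2$. A nearly optimal covering martingale
is made regular by means of a separate Regularity Lemma. It is then
adjusted so that its initial value is close to the classical measure of
the open set that it covers. That open set is approximated by finitely
many cylinders, and a second copy of the martingale is grafted onto
them. Finally, measure is identified with outer measure by way of
bicovers and the Measure Conservation Theorem.

Other effective zero-one laws also turn a given cover into a smaller
one. Ku\v{c}era's argument \cite{Kuce85}, presented in \cite{BDHMS12},
iterates an effectively open cover. Takemura, Vovk, and Shafer
\cite{TVS11}, working without resource bounds, restart a betting
strategy each time it reaches its goal. Dai \cite{Dai03} strengthened
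Lutz's theorem by showing that, in the standard classes, a tail set of
outer measure less than $1$ has measure $0$. Any proof along these
lines must produce the smaller cover and, in a complexity class, show
that it can be computed efficiently.

In this paper we prove Lutz's theorem without producing a cover. We
show directly that a tail set and its complement cannot be covered by
martingales $f$ and $g$ that both start below $1$. Give $f$ and $g$
separate histories of equal length, on which neither has yet reached
$1$, and choose these histories so that the combined capital is nearly
as small as possible. Now feed both martingales a common continuation
that keeps the combined capital low. One of them must reach $1$. At
that moment the other is so poor that exchanging the winner's history
for an unprofitable one takes the combined capital below its infimum.
The stopping time and the exchange occur only in the analysis, so
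neither has to be computed. Regularization, classical measure theory,
and bicovers are not needed, and no result of \cite{Lutz98} is used.

Several ingredients are borrowed. Our diagonalization,
Lemma~\ref{path}, is a weighted form of Lutz's Measure Conservation
Theorem \cite{Lutz92,Lutz98}, proved by the familiar device of
following the heavier half of a measure. Replacing a prefix by one on
which a martingale has made no profit is a step in both
\cite[Lemma~5.6]{Lutz98} and \cite[Section~5]{TVS11}. Strategies for a
set and for its complement are used together, in a restarting
construction, in \cite[Section~7]{TVS11}. What we believe to be new is
the extremal argument of Lemma~\ref{main}, which takes the place of
these constructions.

The proof of the zero-one law is complete at the end of
section~\ref{measure}. Section~\ref{zero} is a supplement that recovers
the stronger statements of Lutz and Dai about sets that are not assumed
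to be measurable.

\section{Notation and Resource Bounds}
\label{notation}

Languages are identified with their characteristic sequences, and $\C$
is the set of all infinite binary sequences. We write $\lambda$ for the
empty string, $w\sqsubseteq A$ when $w$ is a prefix of $A$, and
$A[0..n-1]$ for the prefix of $A$ of length $n$.

The resource bounds $\Delta$ are those of \cite{Lutz98}: all (no
restriction), rec (computable), and, for $i\ge1$, ${\rm p}_i$ and
${\rm p}_i{\rm space}$ (computable in time, respectively space, bounded
by a function in $G_i$). Here $G_1$ consists of the polynomially
bounded functions, and $G_{i+1}$ of the functions bounded by
$2^{h(\log n)}$ for some $h\in G_i$. Each $G_i$ is closed under
composition. Natural number inputs are measured in unary, and output
counts toward the space used. A real-valued function $f$ is
$\Delta$-{\it computable} if some rational-valued $\widehat f\in\Delta$
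satisfies $|\widehat f_r(x)-f(x)|<2^{-r}$ for all $r\in\N$ and all $x$.

Sums and products of $\Delta$-computable functions are
$\Delta$-computable. (For a product, first approximate each factor to
within $1$. The lengths of the answers obey the resource bound and
bound the number of extra bits of precision required.)

A {\it constructor} is a map $\delta:\strings\to\strings$ that properly
extends every string. Its {\it result} is the sequence that extends all
the strings $\delta^n(\lambda)$, and $R(\Delta)$ is the set of results
of constructors in $\Delta$. For the four kinds of resource bound
above, $R(\Delta)$ is $\C$, REC, ${\rm E}_i$, and
${\rm E}_i{\rm SPACE}$, respectively \cite{Lutz92}. These classes are
closed under finite variations. Also, if $Z\in R(\Delta)$ and
$u\in\strings$, then $uZ\in R(\Delta)$: given a constructor $\delta$
for $Z$, send each proper prefix of $u$ to $u$, each $uz$ to
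$u\delta(z)$, and every other string $x$ to $x0$.

\section{Martingales}
\label{martingales}

For the rest of the paper, fix a resource bound $\Delta$ and a
$\Delta$-computable sequence $\bvec=(\beta_0,\beta_1,\ldots)$ of biases
in $[0,1]$. The {\it coin-toss probability measure} $\nu=\mu^\bvec$ is
given by
\[
\nu(\lambda)=1,\qquad
\nu(w0)=(1-\beta_{|w|})\,\nu(w),\qquad
\nu(w1)=\beta_{|w|}\,\nu(w).
\]
Since $\nu(w)$ is a product of $|w|$ factors in $[0,1]$, errors in the
factors at worst add, so $\nu$ is $\Delta$-computable. Independence of
the tosses gives
\begin{equation}\label{indep}
\nu(uz)\,\nu(v)=\nu(vz)\,\nu(u)\qquad\text{whenever }|u|=|v|.
\end{equation}

\begin{definition}
A function $m:\strings\to\R$ is {\it additive} if $m(w)=m(w0)+m(w1)$
for all $w$. A {\it martingale} is a function
$d:\strings\to[0,\infty)$ for which $w\mapsto\nu(w)d(w)$ is additive,
and a $\Delta$-{\it martingale} is one that is $\Delta$-computable. A
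martingale $d$ {\it covers} a sequence $A$ if $d(w)\ge1$ for some
$w\sqsubseteq A$, and it {\it covers} a set if it covers each element.
\end{definition}

The following lemma is our only diagonalization.

\begin{lemma}\label{path}
If $m$ is additive and $\Delta$-computable, and $m(\lambda)>0$, then
there exists $Z\in R(\Delta)$ such that $m(z)>0$ for all
$z\sqsubseteq Z$.
\end{lemma}

\begin{proofof}{Lemma~\ref{path}}
Fix $k\in\N$ with $m(\lambda)\ge2^{-k}$. Let $\delta(z)$ be whichever
of $z0,z1$ has the larger value of $\widehat m_{k+2|z|+3}$, taking $z0$
in case of a tie. Then $\delta$ is a constructor in $\Delta$. Let $Z$
be its result.

Write $\theta=2^{-k-2|z|}$. If $m(z)\ge\theta$, then one of
$m(z0),m(z1)$ is at least $\theta/2$. Both are approximated to within
$\theta/8$, so $m(\delta(z))\ge\theta/4$. By induction,
$m(z)\ge2^{-k-2|z|}$ for all $z\sqsubseteq Z$.
\end{proofof}

We will apply this lemma to functions that have $\nu$ as a factor. The
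resulting sequence then avoids the cylinders of probability $0$, on
which a martingale is unconstrained. For this reason we need no
positivity assumption on the biases.

\section{Measure}
\label{measure}

We recall the definition of measure in $R(\Delta)$ from \cite{Lutz98}.
Let $\one$ be the martingale with constant value $1$.

\begin{definition}
A $\nu$-{\it measurement} of $X\subseteq\C$ in $R(\Delta)$ is a
$\Delta$-computable functional $\Phi$ that assigns to each $r\in\N$ and
each martingale $d$ two martingales $\Phi_r^+(d)$ and $\Phi_r^-(d)$
such that
\begin{enumerate}
\item[(i)] $\Phi^+_r(d)$ covers each element of $R(\Delta)\cap X$ that
$d$ covers;
\item[(ii)] $\Phi^-_r(d)$ covers each element of $R(\Delta)-X$ that $d$
covers;
\item[(iii)] $\Phi^+_r(d)(\lambda)+\Phi^-_r(d)(\lambda)\le
d(\lambda)+2^{-r}$.
\end{enumerate}
If such a $\Phi$ exists, then $X$ is $\nu$-{\it measurable in}
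$R(\Delta)$, with measure
\[
\nu(X\mid R(\Delta))=\inf_{r\in\N}\Phi^+_r(\one)(\lambda).
\]
\end{definition}

The machine computing $\Phi$ has oracle access to approximations of
$d$. We use only the case $d=\one$, where the oracle is trivial, so
that $\Phi^+_r(\one)$ and $\Phi^-_r(\one)$ are $\Delta$-martingales for
each fixed $r$.

\begin{definition}
A set $X\subseteq\C$ is a {\it tail set} if changing finitely many bits
of a sequence never affects its membership in $X$.
\end{definition}

The next lemma is the heart of the proof.

\begin{lemma}\label{main}
Let $X$ be a tail set, and let $f$ and $g$ be $\Delta$-martingales that
cover $R(\Delta)\cap X$ and $R(\Delta)-X$, respectively. Then
$f(\lambda)\ge1$ or $g(\lambda)\ge1$.
\end{lemma}

\begin{proofof}{Lemma~\ref{main}}
Suppose that $a=\max\{f(\lambda),g(\lambda)\}<1$. Call a string $w$
$f$-{\it safe} if $\nu(w)>0$ and $f<1$ on all prefixes of $w$,
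including $w$ itself. Define $g$-{\it safe} in the same way. When
$\nu(w)>0$, the value $f(w)$ is a weighted average of those values
$f(wb)$ for which $\nu(wb)>0$, so one of these is at most $f(w)$.
Starting from $\lambda$, we thus find $f$-safe strings of every length
on which $f\le a$. The same holds for $g$.

Let
\[
s=\inf\bigl\{f(u)+g(v)\ \big|\ |u|=|v|,\ u\text{ is $f$-safe},\
v\text{ is $g$-safe}\bigr\}.
\]
The pair $(\lambda,\lambda)$ shows that $0\le s\le2a$. Fix one such
pair $(u,v)$ and a rational $c$ with
\[
f(u)+g(v)<c<s+1-a,
\]
and define
\[
m(z)=\nu(uz)\bigl(c-f(uz)-g(vz)\bigr).
\]
Then $m$ is $\Delta$-computable and $m(\lambda)>0$. By (\ref{indep}),
$\nu(uz)$ is a positive constant multiple of $\nu(vz)$, so each of the
three terms of $m$ is additive. Lemma~\ref{path} therefore gives
$Z\in R(\Delta)$ such that, for all $z\sqsubseteq Z$,
\begin{equation}\label{low}
\nu(uz)>0,\qquad\nu(vz)>0,\qquad f(uz)+g(vz)<c.
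\end{equation}

The sequences $uZ$ and $vZ$ lie in $R(\Delta)$, and $X$ contains both
or neither. Hence $f$ covers $uZ$ or $g$ covers $vZ$. Since $u$ and $v$
are safe, there is a shortest $z\sqsubseteq Z$ with $f(uz)\ge1$ or
$g(vz)\ge1$. By symmetry, assume that $f(uz)\ge1$. Then (\ref{low})
gives
\[
g(vz)<c-1<s-a\le a<1,
\]
so $vz$ is $g$-safe by the minimality of $z$. Pair it with an $f$-safe
string $u'$ of the same length such that $f(u')\le a$. We obtain
\[
s\le f(u')+g(vz)<a+(s-a)=s,
\]
a contradiction.
\end{proofof}

Lutz's zero-one law is an immediate consequence.

\begin{theorem}[Lutz {\cite[Theorem~5.7]{Lutz98}}]\label{law}
Let $\bvec$ be a $\Delta$-computable bias sequence. Every tail set $X$
that is $\mu^\bvec$-measurable in $R(\Delta)$ satisfies
$\mu^\bvec(X\mid R(\Delta))\in\{0,1\}$.
\end{theorem}

\begin{proofof}{Theorem~\ref{law}}
Let $\Phi$ be a measurement of $X$ in $R(\Delta)$, and write
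$f_r=\Phi^+_r(\one)$ and $g_r=\Phi^-_r(\one)$. Since $\one$ covers
every sequence, $f_r$ covers $R(\Delta)\cap X$ and $g_r$ covers
$R(\Delta)-X$. By (iii),
\[
f_r(\lambda)+g_r(\lambda)\le1+2^{-r},
\]
so the measure $\alpha=\inf_r f_r(\lambda)$ lies in $[0,1]$. If
$\alpha<1$, fix $j$ with $f_j(\lambda)<1$. For every $r$,
Lemma~\ref{main} applied to $f_j$ and $g_r$ gives $g_r(\lambda)\ge1$,
whence $f_r(\lambda)\le2^{-r}$. Thus $\alpha=0$.
\end{proofof}

\section{Measure Zero}
\label{zero}

Nothing in this section is needed for Theorem~\ref{law}. We include it
to show that Lemma~\ref{path} also suffices for the known laws that do
not assume measurability.

The {\it martingale outer measure} of $X$ in $R(\Delta)$ is the infimum
of $f(\lambda)$ over the $\Delta$-martingales $f$ that cover
$R(\Delta)\cap X$. Lutz \cite[Lemma~5.6]{Lutz98} showed that it is $0$
or $1$ for every tail set. The next theorem is Dai's strengthening
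\cite{Dai03}, stated here for every $\Delta$-computable bias sequence.
Its proof is the restarting argument of \cite{Kuce85,TVS11}, with the
winnings set aside in the usual ``savings account'' so that no division
is required. We have not compared it with Dai's own proof, and we claim
no novelty for the method.

\begin{theorem}\label{strong}
Let $X$ be a tail set whose martingale outer measure in $R(\Delta)$ is
less than $1$. Then there is a $\Delta$-martingale $d$ such that
$d(A[0..n-1])\to\infty$ for all $A\in R(\Delta)\cap X$.
\end{theorem}

\begin{proofof}{Theorem~\ref{strong}}
Fix a $\Delta$-martingale $f$ covering $R(\Delta)\cap X$ and a number
$\epsilon=2^{-k}$ such that $f(\lambda)<1-3\epsilon$. Apply
Lemma~\ref{path} to $m(w)=\nu(w)(1-3\epsilon-f(w))$, and let
$z_n=\delta^n(\lambda)$ be the $n$-bit prefix of the sequence
constructed there. Then $\nu(z_n)>0$ and $f(z_n)<1-3\epsilon$ for all
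$n$. Call $w$ {\it rich} if $\widehat f_k(w)\ge1-\epsilon$. A rich
string has $f(w)>1-2\epsilon$, and every other string has $f(w)<1$.

Define $\sigma(\lambda)=\lambda$, $d(\lambda)=f(\lambda)$, and, for
$b\in\{0,1\}$,
\begin{align*}
\sigma(wb)&=\begin{cases}
z_{|w|+1}&\text{if $\sigma(w)b$ is rich (a {\it reset})},\\
\sigma(w)b&\text{otherwise},
\end{cases}\\
d(wb)&=d(w)+f(\sigma(w)b)-f(\sigma(w)).
\end{align*}
By induction, $|\sigma(w)|=|w|$, the string $\sigma(w)$ is not rich,
and $\nu(w)>0$ implies $\nu(\sigma(w))>0$. The difference
$d(w)-f(\sigma(w))$ starts at $0$, increases by more than $\epsilon$ at
each reset, and is otherwise unchanged. Hence $d(w)$ is at least
$\epsilon$ times the number of resets along $w$. In particular,
$d\ge0$.

If $\nu(w)>0$, then the martingale identity for $f$ at $\sigma(w)$
gives
\[
d(w)=(1-\beta_{|w|})\,d(w0)+\beta_{|w|}\,d(w1).
\]
If $\nu(w)=0$, there is nothing to check. Thus $d$ is a martingale. It
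is $\Delta$-computable because $\sigma$ is evaluated on all prefixes of
$w$ with $|w|$ calls each to $\delta$ and $\widehat f_k$, after which
$d(w)$ is a signed sum of $2|w|+1$ values of $f$ on strings of length
at most $|w|$.

Finally, let $A\in R(\Delta)\cap X$, and suppose that only finitely
many resets occur along $A$. Let the last occur at length $n$, with
$n=0$ if there are none. Replace the first $n$ bits of $A$ by $z_n$ to
obtain $A'\in R(\Delta)\cap X$. Every prefix of $A'$ is some $z_j$ or
some $\sigma(w)$, so none is rich. Then $f$ does not cover $A'$, a
contradiction. There are therefore infinitely many resets, and
$d(A[0..n-1])\to\infty$.
\end{proofof}

The conclusion of Theorem~\ref{strong} gives the usual martingale
success condition for measure $0$ in $R(\Delta)$. It also yields Lutz's
law for outer measure, since $2^{-r}d$ covers $R(\Delta)\cap X$ for
every $r\in\N$.

\end{document}
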